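# The duality group of a multiple vector bundle from one sign rule

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An $n$-fold vector bundle can be dualized in $n$ ways, $X_1,\dots,X_n$. We give a short determination, for all $n\ge2$ at once, of the group $DF_n$ that these operations generate. For $n=3$ we call the generators $X,Y,Z$.

**Known results.** Mackenzie [M] showed that a double vector bundle and its two duals are the lower faces of a cotangent triple vector bundle, on which $DF_2=S_3$ acts. His main result on triple vector bundles is that $X,Y,Z$ satisfy
$$X^2=Y^2=Z^2=(XY)^3=(YZ)^3=(ZX)^3=1,\tag{1}$$
$$(XYZ)^4=(YZX)^4=(ZXY)^4=1\tag{2}$$
[M, Theorem 7.2], and that they generate a group of order 72.

The order 72 is incorrect, so the statement to be proved is its correction by Gracia-Saz and Mackenzie [GM1]: **$DF_3$ has order 96 and is a nonsplit extension of $S_4$ by the Klein four-group.**

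In [GM2] the same authors proved that $DF_n$ is an extension of $S_{n+1}$ by $(\mathbb Z/2)^{(n+1)(n-2)/2}$. They described the kernel by graphs and found the centre. They showed that the extension splits for $n=4$ and for $n\equiv2\pmod4$, and left $n=8$ open.

These are the simplest proofs I know of. They choose global decompositions, parametrize the changes of decomposition by families of multilinear maps, and compute how each dualization transforms those maps. A comparison theorem then turns this action into a statement about functors.

**What is new.** The proof below uses no global decompositions and never computes the dual of a change of decomposition. It rests on one observation: the canonical map $T^*E\to T^*(E^{X_i})$ changes the sign of exactly those coordinates whose weight contains both $0$ and $i$. Recording this sign as an edge of a graph gives an explicit model of the whole group.

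Put $[n]=\{1,\dots,n\}$, $N=\{0,\dots,n\}$ and $s_i=(0\ i)\in S_N$. Let $\mathcal G$ be the $\mathbb F_2$-vector space of simple graphs on $N$, with basis the edges $ab=\{a,b\}$. Write $|\Gamma|$ for the number of edges of $\Gamma$. Define the linear map $\partial:\mathcal G\to\mathbb F_2^N$ by $\partial(ab)=e_a+e_b$, so that $\partial\Gamma$ lists the degrees modulo 2. The group $\mathcal G\rtimes S_N$ has product
$$(\Gamma,\sigma)(\Gamma',\sigma')=(\Gamma+\sigma\Gamma',\sigma\sigma').$$

**Theorem.** *For $n\ge2$, the assignment $X_i\mapsto(0i,s_i)$ defines an isomorphism from $DF_n$ onto*
$$H_n=\bigl\{(\Gamma,\sigma):\ \partial\Gamma=e_0+e_{\sigma(0)},\ \ (-1)^{|\Gamma|}=\operatorname{sgn}\sigma\bigr\}.$$
*This group is an extension of $S_{n+1}$ by $(\mathbb Z/2)^{\binom n2-1}$. In particular, $DF_2=S_3$ and $|DF_3|=96$.*

Section 2 gives the definitions and constructs the duals. Section 3 is the entire proof. Section 4 reads off the relations and shows that the extension splits exactly when $n\not\equiv3\pmod4$, which settles $n=8$. Section 5 recovers the results of [M] on the cotangent triple.

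**Credit.** The canonical map is the reversal isomorphism of Mackenzie and Xu [MX]. The use of weights, and the identification of the cotangent bundles of all the duals, are due to Grabowski and Rotkiewicz [GR]. Shears like the one in Step 2 are used in [GM1] to distinguish $XYX$ from the flip. Every fact about duality that we need is proved here.

## 2. Definitions

### Multiple vector bundles

An $n$-fold vector bundle is a manifold $E$ with $n$ vector bundle structures whose scalar multiplications $h^1_t,\dots,h^n_t$ commute. We identify each base with its zero section, and write $M$ for the intersection of the bases.

Locally over $M$ there are coordinates $(y_I)_{I\subseteq[n]}$ of the following kind. The block $y_\emptyset$ is a chart on $M$, and each other block $y_I$ ranges over a vector space. The map $h^i_t$ multiplies $y_I$ by $t$ if $i\in I$ and fixes it otherwise. We say that $y_I$ has *weight* $I$.

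This local triviality may be taken as part of the definition, as it is in [GM1]. The resulting notion is equivalent to the categorical one of [M]; see [GR, §§3–4] and [HJ].

A smooth map of vector spaces that commutes with scalar multiplication is linear, since it equals its derivative at $0$. Hence the $h^i$ determine the additions, and maps $h^i$ admitting an atlas as above always define an $n$-fold vector bundle. An isomorphism is a diffeomorphism commuting with every $h^i$.

For $\emptyset\ne I\subseteq[n]$, the *building bundle* $E_I\to M$ is the locus where all coordinates except $y_\emptyset$ and $y_I$ vanish. Intrinsically, it is given by $h_0^je=e$ for $j\notin I$ and $h^j_0e\in M$ for $j\in I$. For $n=2$ the building bundles are the two sides and the core. We extend the notation to all nonempty subsets of $N$ by
$$E_{N\setminus I}=E_I^*,\qquad E_N=T^*M.$$
Ordinary vector bundles are identified with their double duals.

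A *statomorphism* is an isomorphism, between $n$-fold vector bundles with the same building bundles, that is the identity on each building bundle.

### Duals

Let $E^{X_i}$ be the dual of $E$ for its $i$th structure, with $h^i$ its usual scalar multiplication. For $j\ne i$, define $h^j$ on $E^{X_i}$ by the standard rule
$$\langle h^j_t\xi,\,h^j_te\rangle=t\langle\xi,e\rangle\qquad(t\neq0).\tag{3}$$

Split the coordinates of $E$ into base coordinates $u=(y_I)_{i\notin I}$ and fibre coordinates $v=(y_I)_{i\in I}$. Let $\eta=(\eta_I)_{i\in I}$ be dual to $v$. By (3), $h^j_t$ fixes $\eta_I$ if $j\in I$ and multiplies it by $t$ otherwise. This extends smoothly to $t=0$.

Thus $E^{X_i}$ is an $n$-fold vector bundle with coordinates $(u,\eta)$, in which $\eta_I$ has weight
$$\{i\}\cup([n]\setminus I)=s_i(N\setminus I).$$
The pairing identifies the building bundle of this weight with $E_I^*=E_{N\setminus I}$. The building bundles lying in the common base are unchanged. These identifications and their duals give
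$$(E^{X_i})_{I}=E_{s_iI}\qquad(\emptyset\ne I\subseteq N).\tag{4}$$

We let $X_i$ act on isomorphisms by inverse transpose. It is then a covariant functor. It preserves statomorphisms, because a map and its inverse transpose preserve the pairing.

### The group

For a word $w=X_{i_1}\cdots X_{i_k}$, let $E^w$ be the result of applying its letters from left to right, and put $\sigma_w=s_{i_1}\cdots s_{i_k}$. By (4), $(E^w)_I=E_{\sigma_wI}$.

Following [GM1], write $w\sim w'$ if the two functors are naturally isomorphic through statomorphisms. This means that $\sigma_w=\sigma_{w'}$, so that the building bundles agree, and that there are statomorphisms $E^w\to E^{w'}$ natural with respect to statomorphisms of $E$.

The relation is compatible with concatenation, and $DF_n$ is the monoid of words modulo $\sim$. Step 1 below shows that it is a group.

### The cotangent bundle

Let $h^0$ be the usual scalar multiplication of $T^*E$. Define $h^1,\dots,h^n$ on $T^*E$ by rule (3), with $h^j_t$ acting on $TE$ by its derivative. Then the momentum conjugate to $y_I$ has weight $N\setminus I$.

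So $T^*E$ is an $(n+1)$-fold vector bundle indexed by $N$, with $E$ as the zero section of $h^0$. Its building bundle of weight $I$ is $E_I$ for every nonempty $I\subseteq N$. For $0\in I$, the identification restricts a covector to the fibre of $E_{N\setminus I}$, or to $M$ if $I=N$.

## 3. Proof of the theorem

**Lemma (sign rule).** *There is a diffeomorphism $R_i:T^*E\to T^*(E^{X_i})$, natural with respect to isomorphisms of $E$, that carries $h^a$ to $h^{s_i(a)}$ for all $a\in N$. The induced map*
$$E_I\longrightarrow(E^{X_i})_{s_iI}=E_I$$
*is $-1$ if $\{0,i\}\subseteq I$, and $+1$ otherwise.*

*Proof.* Let $F\subseteq E\times E^{X_i}$ be the fibre product over the common base. For $(e,\xi)\in F$, call $\theta\in T^*_eE$ and $\theta'\in T^*_\xi(E^{X_i})$ *related* if the restriction of $(\theta,\theta')$ to $F$ is the differential of the pairing $F\to\mathbb R$. This relation is intrinsic and natural.

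For $\theta=p\,du+q\,dv$ and $\theta'=p'du+q'd\eta$, the condition reads
$$(p+p')\,du+q\,dv+q'\,d\eta=\eta\,dv+v\,d\eta.$$
So the relation is the graph of the diffeomorphism
$$R_i(u,v;\,p,q)=(u,q;\,-p,v).\tag{5}$$

The weights in the blocks $u,v,q,p$ meet $\{0,i\}$ in $\emptyset,\{i\},\{0\},\{0,i\}$ respectively. The blocks $u$ and $p$ keep their weights, which $s_i$ fixes. For $i\in I\subseteq[n]$:

- $q_I$, of weight $N\setminus I$, becomes $\eta_I$, of weight $s_i(N\setminus I)$;
- $v_I$, of weight $I$, becomes the momentum conjugate to $\eta_I$, of weight $s_iI$.

Thus $R_i$ permutes the structures by $s_i$. The identifications (4) are identity matrices in these coordinates, and only $p$ changes sign. ∎

For a word $w$, let $\Phi(w)=(\Gamma_w,\sigma_w)$ be the corresponding product of the elements $(0i,s_i)$. Let $R_w:T^*E\to T^*(E^w)$ be the corresponding composite of the maps $R_i$. It is natural and carries $h^{\sigma_w(a)}$ to $h^a$. Moreover,
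$$R_w\text{ acts on }E_I\text{ by }(-1)^{\#\{\text{edges of }\Gamma_w\text{ contained in }I\}}.\tag{6}$$
Indeed, appending $X_i$ to $w$ adds the edge $\sigma_w\{0,i\}$ to $\Gamma_w$. By the lemma, it changes the sign on $E_I=(E^w)_{\sigma_w^{-1}I}$ exactly when $I$ contains this edge.

We use two elementary facts about graphs.

**(a)** Every $\Phi(w)$ lies in $H_n$. Both defining conditions hold for $(0i,s_i)$ and are preserved by products. For the first condition, this is because
$$(e_0+e_{\sigma(0)})+\sigma(e_0+e_{\sigma'(0)})=e_0+e_{\sigma\sigma'(0)}.$$

**(b)** If $\partial\Gamma=0$ and $\Gamma$ has no edge inside $[n]$, then $\Gamma=0$, since an edge $0j$ would give $j$ degree one. Consequently the triangles $T_{jk}=0j+0k+jk$, for $1\le j<k\le n$, form a basis of $\ker\partial$.

**Step 1: if $\Phi(w)=\Phi(w')$, then $w\sim w'$.**

Whenever $\sigma_w=\sigma_{w'}$, the map $R_{w'}R_w^{-1}$ commutes with every $h^a$. It therefore restricts, on the zero sections of $h^0$, to a natural isomorphism
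$$E^w\longrightarrow E^{w'}.\tag{7}$$
If also $\Gamma_w=\Gamma_{w'}$, the signs (6) cancel and (7) is a statomorphism.

In particular $X_i^2\sim1$, so $DF_n$ is a group.

**Step 2: if $w\sim1$, then $\Phi(w)=1$.**

We have $\sigma_w=1$ and a natural statomorphism $\tau:E^w\to E$. Then $\psi=\tau\circ R_w|_E$ is an automorphism of $E$ that commutes with every statomorphism $E\to E$. It acts on the building bundles by the signs (6).

Take $E$ over a point, with one real coordinate of each nonempty weight. Fix distinct $j,k\in[n]$, and let $x,y,z$ be the coordinates of weights $\{j\},\{k\},\{j,k\}$. A function of weight $\{j,k\}$ depends only on $x,y,z$, and is linear both in $(x,z)$ and in $(y,z)$. So it is a linear combination of $z$ and $xy$. Likewise, functions of weights $\{j\}$ and $\{k\}$ are multiples of $x$ and $y$. Hence, on these three coordinates,
$$\psi(x,y,z)=(x,\ y,\ \varepsilon z+cxy),$$
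where $\varepsilon=-1$ if $jk$ is an edge of $\Gamma_w$ and $\varepsilon=1$ otherwise.

The shear $z\mapsto z+xy$, fixing all other coordinates, is a statomorphism. Since $\psi$ commutes with it,
$$\varepsilon(z+xy)+cxy=\varepsilon z+cxy+xy.$$
So $\varepsilon=1$, and $\Gamma_w$ has no edge inside $[n]$. By (a), $\partial\Gamma_w=0$, and then (b) gives $\Gamma_w=0$.

Steps 1 and 2 show that $\Phi$ induces an injective homomorphism $DF_n\to H_n$.

**Step 3: this homomorphism is onto.**

The $s_i$ generate $S_N$, so it suffices to reach the kernel $K$ of $H_n\to S_N$. By (b), and because a triangle has an odd number of edges, $K$ consists of the sums of an even number of the $T_{jk}$. Thus
$$\dim K=\binom n2-1.$$

Any two edges inside $[n]$ are joined by a chain of adjacent edges. Hence $K$ is spanned by the sums $T_{ik}+T_{jk}$ with $i,j,k$ distinct. Multiplying out gives
$$\Phi(X_iX_jX_i)=\bigl(T_{ij},(i\ j)\bigr),\qquad
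\Phi(X_iX_jX_iX_k)=\bigl(T_{ij}+0k,\ (i\ j)(0\ k)\bigr).\tag{8}$$
The square of the last element is
$$(0i+0j+ik+jk,\ 1)=(T_{ik}+T_{jk},\ 1).$$
This proves the theorem. ∎

## 4. Relations, centre and splitting

**Mackenzie's relations.** By (8), $X_iX_jX_i=X_jX_iX_j$. So (1) holds in $DF_3$.

Next, $\Phi(X_1\cdots X_k)=(P,\rho)$, where $P$ is the path $0,1,\dots,k$ and $\rho$ is the rotation $a\mapsto a-1$ of $\{0,\dots,k\}$. Summing the $k+1$ rotations of $P$ gives
$$\Phi\bigl((X_1\cdots X_k)^{k+1}\bigr)=(kC,1),\qquad C=01+12+\dots+k0.$$
Here $C=0$ only for $k=1$. Therefore a product of $k$ distinct generators has order $k+1$ if $k=1$ or $k$ is even, and order $2(k+1)$ otherwise. In particular, $XYZ$ has order 8 and (2) fails in $DF_3$.

The relations (2) become true if functors are identified through *arbitrary* natural isomorphisms. By (7), words with the same permutation are then identified. Words with different permutations are not, as one sees by giving $E_{\{0\}},\dots,E_{\{n\}}$ distinct ranks. The group so obtained is $S_{n+1}$. It satisfies all the relations of [M, Theorem 7.2], as well as the relations $(X_{i_1}\cdots X_{i_k})^{k+1}=1$ conjectured in [M, §8].

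For $n=3$ the two conventions thus give orders 96 and 24. No coarsening of $\sim$ gives a group of order 72, since $72\nmid96$.

**A presentation of $DF_3$.** We use the standard fact that (1) presents the affine Weyl group $Q\rtimes S_3$, where $Q\cong\mathbb Z^2$ is the root lattice of type $A_2$ [H, Chapter 4]. In that group $XYXZ$ is translation by a root. The roots are all conjugate and generate $Q$. Adding the relation $(XYXZ)^4=1$ therefore gives $(Q/4Q)\rtimes S_3$, of order 96.

This relation holds in $DF_3$ by Step 3. Comparing orders shows that (1) and $(XYXZ)^4=1$ present $DF_3$.

**The centre.** Since $S_N$ has trivial centre, the central elements of $H_n$ are the $(\Gamma,1)\in K$ with $\Gamma$ invariant under $S_N$. Such a graph is empty or complete. The complete graph lies in $K$ exactly when $n$ and $\binom{n+1}2$ are both even. So the centre has order 2 if $4\mid n$, and is trivial otherwise.

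**Proposition.** *The extension $DF_n\to S_{n+1}$ splits if and only if $n\not\equiv3\pmod4$. In particular, it does not split for $n=3$.*

*Proof.* Suppose that $m=n+1$ is divisible by 4. Identify $N$ with $\mathbb Z/m$, let $\sigma(a)=a+1$, and let $(\Gamma,\sigma)\in H_n$ be any lift of $\sigma$.

Call an edge *mixed* if it joins an even vertex to an odd one. Since $\partial\Gamma=e_0+e_1$, summing degrees over the even vertices shows that $\Gamma$ has an odd number of mixed edges. The group $\langle\sigma\rangle$ permutes the mixed edges freely, because an edge with nontrivial stabilizer has the form $\{a,a+m/2\}$ and $m/2$ is even.

Some free orbit therefore meets $\Gamma$ in an odd number of edges. That orbit is contained in $\sum_{r=0}^{m-1}\sigma^r\Gamma$, so $(\Gamma,\sigma)^m\ne1$. Thus $\sigma$ has no lift of order $m$, and the extension does not split.

Now suppose that $n\not\equiv3\pmod4$. Then $n+1$ or $\binom{n+1}2$ is odd, so there is $\delta\in\mathbb F_2$ with
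$$\binom{n+1}2+(n+1)\delta=1.$$
Orient the edges inside $[n]$ arbitrarily. Then orient each edge $0j$ so that $j$ has outdegree $\delta$ modulo 2. In the resulting tournament $O$, the vertex $0$ has outdegree $\binom{n+1}2+n\delta=\delta+1$ modulo 2.

Let $\gamma(\sigma)$ be the graph of edges on which $O$ and $\sigma O$ differ. It has three properties.

- $\gamma(\sigma\sigma')=\gamma(\sigma)+\sigma\gamma(\sigma')$, by comparing $O$, $\sigma O$ and $\sigma\sigma'O$.
- $\partial\gamma(\sigma)=e_0+e_{\sigma(0)}$, because reversing an edge changes the parity of the outdegree at both its ends.
- $(-1)^{|\gamma(\sigma)|}=\operatorname{sgn}\sigma$, by applying $\sigma$ to the Vandermonde product $\prod_{a\to b\text{ in }O}(t_a-t_b)$.

So $\sigma\mapsto(\gamma(\sigma),\sigma)$ is a homomorphism $S_N\to H_n$ that splits the extension. ∎

## 5. The cotangent triple

The results of [M] on the cotangent triple also follow from formula (5).

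The base of the $i$th structure of $T^*E$ is the locus $v=p=0$, which $R_i$ identifies with $E^{X_i}$. The projection onto it is $(u,v;p,q)\mapsto(u,q)$, the restriction of a covector to the fibre. Hence $T^*E$ is an $(n+1)$-fold vector bundle with lower faces $E,E^{X_1},\dots,E^{X_n}$. For $n=2$ this is [M, Theorem 5.5].

Now let $D$ be a double vector bundle with sides $A=D_{\{1\}}$ and $B=D_{\{2\}}$, core $C$, and coordinates $(m,a,b,c)$. A covector
$$\theta=\mu\,dm+\alpha\,da+\beta\,db+\kappa\,dc$$
at $d\in D$ projects to $\xi=(m,a,\beta,\kappa)$ in the dual over $A$, and to $\zeta=(m,b,\alpha,\kappa)$ in the dual over $B$.

**The roof.** The double vector bundle formed by $h^1,h^2$ on $T^*D$ has base $C^*$. Its core is the locus $a=b=\alpha=\beta=0$, which restriction of covectors to $C$ identifies with $T^*C$. This is [M, Proposition 5.4].

**The pairing of the duals.** We have
$$\langle\xi,d\rangle_A-\langle\zeta,d\rangle_B=(\beta b+\kappa c)-(\alpha a+\kappa c)=\beta b-\alpha a.$$
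The left side is intrinsic. The right side is independent of $c$ and is a nondegenerate bilinear pairing of $(a,\beta)$ with $(b,\alpha)$. So the two duals are dual to each other over $C^*$. This is [M, Theorem 3.2], due to Mackenzie and to Konieczna and Urbański [KU]. Write $Z_B(\zeta)$ for the functional that $\zeta$ defines through this pairing.

**The dihedral action.** By the lemma, $R_2$ is an isomorphism of triple vector bundles once the labels $0$ and $2$ are exchanged. It is the map called $R^{-1}$ in [M]. It sends $\theta$ to the covector
$$-\mu\,dm-\alpha\,da+b\,d\beta+c\,d\kappa$$
at $\xi$. The restriction of this covector to the fibre over $C^*$ is $b\,d\beta-\alpha\,da=Z_B(\zeta)$. Its other two projections are $\xi$ and $d$. So $R_2$ covers $Z_B$ and the identities of the other two lower faces, which is [M, Theorem 6.1].

Finally, the composites $R_w$ identify each $T^*(D^w)$ with $T^*D$, permuting the three structures according to $\sigma_w$. This is the action of the dihedral group $DF_2=S_3$ on the cotangent cube.

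## References

[GM1] A. Gracia-Saz and K. C. H. Mackenzie, *Duality functors for triple vector bundles*, Lett. Math. Phys. 90 (2009); arXiv:0901.0203.

[GM2] A. Gracia-Saz and K. C. H. Mackenzie, *Duality functors for $n$-fold vector bundles*, arXiv:1209.0027.

[GR] J. Grabowski and M. Rotkiewicz, *Higher vector bundles and multi-graded symplectic manifolds*, J. Geom. Phys. 59 (2009); arXiv:math/0702772.

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[HJ] M. Heuer and M. Jotz Lean, *Multiple vector bundles: cores, splittings and decompositions*, Theory Appl. Categ. 35 (2020); arXiv:1809.01484.

[KU] K. Konieczna and P. Urbański, *Double vector bundles and duality*, Arch. Math. (Brno) 35 (1999).

[M] K. C. H. Mackenzie, *Duality and triple structures*, in *The Breadth of Symplectic and Poisson Geometry*, Progr. Math. 232, Birkhäuser, 2005; arXiv:math/0406267. Theorem numbers refer to the arXiv version.

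[MX] K. C. H. Mackenzie and P. Xu, *Lie bialgebroids and Poisson groupoids*, Duke Math. J. 73 (1994).
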